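\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,mathtools,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\EFone}{{\sf EF1}}
\newcommand{\EFtwo}{{\sf EF2}}
\newcommand{\EFk}{{\sf EFk}}
\newcommand{\gain}{{\sf Gain}}
\newcommand{\spr}{{\sf Spread}}
\newcommand{\Z}{\mathbb{Z}}

\title{\bfseries Finding Fair Allocations under Multiple Budget Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the fair division of indivisible goods when each agent has her own additive valuation and $d$ budget constraints, with agent-specific sizes in each. An allocation is envy-free up to $k$ goods (\EFk) if, whenever an agent can accommodate a subset of another bundle or of the unallocated goods, removing at most $k$ goods from that subset eliminates her envy. For a single budget, Barman et al.~(2023) computed $\EFtwo$ allocations in polynomial time under identical valuations. Hu et al.~(2026) and Lim and Teh (2026) improved this to $\EFone$ under distinct valuations. These two algorithms need a knapsack approximation that is NP-hard to obtain once $d\ge 2$.

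We show that each removed good pays for two budgets. For every fixed $k\geq 1$, an $\EFk$ allocation can be computed in polynomial time if $d\le 2k-1$, and computing one is NP-hard if $d\ge 2k+1$. In particular, $\EFtwo$ is tractable with three budgets per agent. The algorithm also handles $d=2k$, including $\EFone$ with two budgets, provided that every good takes an inverse-polynomial fraction of at least one budget of each agent. Without this proviso, the case $d=2k$ reduces to a problem in PLS, so it is not NP-hard unless ${\rm NP}={\rm coNP}$. For polynomially bounded integer values, $\EFk$ is tractable if $d\le 2k+1$ and NP-hard otherwise. The main tool is a rounding lemma for multidimensional knapsack that meets $d$ constraints after deleting only $\lfloor d/2\rfloor$ goods.
\end{abstract}

\section{Introduction}
Envy-freeness asks that no agent prefer the bundle of another to her own. With indivisible goods this is often impossible, and discrete fair division works instead with relaxations. A standard one is envy-freeness up to $k$ goods (\EFk), which tolerates envy that disappears when $k$ goods are taken out of the envied bundle. If any bundle may go to any agent, an $\EFone$ allocation always exists and is easy to find \cite{LMMS04,Bud11}.

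Agents, however, have limited capacity, often of several kinds. Suppose that donated medical equipment is to be shared among clinics. Each machine needs floor space, electric power, and staff time, and each clinic has a limited supply of all three. A clinic can reasonably complain only about a set of machines that it could operate.

We model this with $m$ goods, $n$ agents, and $d$ resources. Each agent has an additive valuation, a size for each good in each resource, and a budget for each resource. The unallocated goods form the \emph{charity}. An allocation is $\EFk$ if each agent is envy-free, up to $k$ goods, towards every subset of another bundle, or of the charity, that fits within all her budgets.

The case $d=1$ was introduced by Wu et al.~\cite{WLG21}, who obtained a $1/4$-approximation of $\EFone$. For identical valuations, Gan et al.~\cite{GLW21} computed a $1/2$-approximation in polynomial time, and Barman et al.~\cite{BKSS23a} computed exact $\EFtwo$ allocations. The same authors then proved that $\EFone$ allocations, and indeed stronger ones, exist for agent-specific values and sizes and can be found in pseudo-polynomial time \cite{BKSS23b}. Very recently, Hu et al.~\cite{HMZ26} gave a polynomial-time $\EFone$ algorithm for distinct valuations and common sizes. Lim and Teh \cite{LT26} extended it to agent-specific sizes, and to all downward-closed constraints over which value can be efficiently maximized within a factor $1-1/(2m)$. This accuracy is NP-hard to achieve with two budgets \cite{KS81,MC84}. Lim and Teh also showed that $\EFone$ is NP-hard with three budgets. These results do not determine which exact guarantees can be computed when $d\ge 2$. \\

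\noindent
{\bf Our Results and Techniques.}
We locate the threshold of tractability at $d=2k$, for every fixed $k\ge1$; see Table~\ref{table:results}. Our main result is a polynomial-time $\EFk$ algorithm for $d\le 2k-1$, with any number of agents and with agent-specific values, sizes, and budgets (Theorem~\ref{thm:main}). For $k=1$, this recovers the tractability results of \cite{HMZ26,LT26}. For $k=2$, it extends the guarantee of \cite{BKSS23a} from one budget and a common valuation to three budgets and distinct valuations. Conversely, $\EFk$ is NP-hard for $d\ge 2k+1$, even with one agent (Theorem~\ref{thm:hard}).

Theorem~\ref{thm:main} also covers $d=2k$. There the running time is polynomial in the input size and in a parameter $\lambda$, where each good takes at least a $1/\lambda$ fraction of some budget of each agent. Our hard instances have $\lambda\le m$. Hence, assuming ${\rm P}\ne{\rm NP}$, on instances with polynomially bounded $\lambda$,
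\[
\text{$\EFk$ allocations can be computed in polynomial time if and only if } d\le 2k .
\]
We have not been able to remove the dependence on $\lambda$ at $d=2k$. We do remove it for one agent, and we show that the case $d=2k$ is not NP-hard unless ${\rm NP}={\rm coNP}$ (Theorem~\ref{thm:boundary}). For polynomially bounded integer values, the classification is complete with no condition on the sizes (Theorems~\ref{thm:small} and~\ref{thm:hard}).

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Budgets per agent & Arbitrary values & Polynomially bounded values\\
\hline
$d\le 2k-1$ & polynomial & polynomial\\
$d=2k$ & polynomial in the input size and $\lambda$ & polynomial\\
$d=2k+1$ & NP-hard & polynomial\\
$d\ge 2k+2$ & NP-hard & NP-hard\\
\hline
\end{tabular}
\caption{Computing an $\EFk$ allocation for fixed $k\geq 1$. Tractability for $d=1$, and hardness for $(k,d)=(1,3)$ with arbitrary values, were known \cite{HMZ26,LT26}.}
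\label{table:results}
\end{table}

Our algorithm repeatedly gives some agent a better bundle from the charity. This outer loop comes from \cite{HMZ26,LT26} and goes back to the minimal envied subsets of \cite{CKMS21,BKSS23b}. The new part is how an agent finds a bundle that is as good as every feasible set $F$, up to $k$ goods.

Rounding the sizes in a resource lets a dynamic program track that resource. The resulting overflow can be undone by deleting a good that is large in it. Done separately, this costs one good per rounded resource. We instead lower a threshold in each resource until one of two things happens. Either a good of $F$ exceeds the thresholds of two resources, and then one deletion pays for both. Or the goods above the threshold can be exchanged for smaller ones, saving enough room for all the goods below it, and then no deletion is needed. The thresholds may end up exponentially smaller than the largest sizes, so the rounded sizes can still be huge. However, a threshold is lowered only when no good exchange exists. This means that $F$ is nearly minimal in that resource, which allows the dynamic program to discard all but polynomially many states. \\

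\noindent
{\bf The Multidimensional Knapsack Problem.}
Maximizing value under one budget admits a fully polynomial-time approximation scheme (FPTAS), obtained by rounding and dynamic programming \cite{IK75}. With two budgets there is no FPTAS unless ${\rm P}={\rm NP}$ \cite{KS81,MC84}. For fixed $d$ there is an approximation scheme \cite{FC84}, based on the fact that rounding down a basic solution of the linear relaxation loses at most $d$ goods; see \cite{BKW26} for recent work on the running time of such schemes. Our rounding lemma (Lemma~\ref{lem:pairing}) loses $\lfloor d/2\rfloor$ goods. For unit values it gives a feasible set within an additive $\lfloor d/2\rfloor$ of the optimum, and the construction in Section~\ref{sec:tight} shows that this is best possible unless ${\rm P}={\rm NP}$. \\

\noindent
{\bf Additional Related Work.}
Suksompong \cite{Suk21} surveys constraints in fair division. Single budgets have also been studied together with Nash welfare \cite{GGT23,LT26}, for divisible goods \cite{BKSS23b,BCS26}, and for goods that arrive online \cite{CTGW26}. As in \cite{WLG21,BKSS23a}, we allow the removed goods to depend on the subset being compared. If one removal has to serve all feasible subsets of a bundle at once, the problem is NP-hard already for one budget \cite{LT26}.

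\section{Notation and Preliminaries}
An instance has goods $[m]=\{1,\dots,m\}$, agents $[n]$, and resources $[d]$. Agent $a$ has a value $v_a(g)\in\Z_{\ge0}$ for each good $g$. For each resource $j$, she has sizes $s_{a,j}(g)\in\Z_{\ge0}$ and a budget $B_{a,j}\in\Z_{>0}$. All numbers are written in binary; rational inputs can be scaled to integers. Every function $f$ on goods is extended to sets by $f(S)=\sum_{g\in S}f(g)$. We write $S+g$ for $S\cup\{g\}$ and $S-g$ for $S\setminus\{g\}$.

A set $S$ is \emph{feasible} for agent $a$ if $s_{a,j}(S)\le B_{a,j}$ for all $j\in[d]$. An \emph{allocation} $(A_1,\dots,A_n)$ consists of disjoint sets, with $A_a$ feasible for $a$. Its \emph{charity} is $C=[m]\setminus\bigcup_aA_a$. Let
\[
v_a^{-k}(F)\coloneqq\min_{R\subseteq[m],\ |R|\le k}v_a(F\setminus R)
\]
be the value of $F$ without its $k$ most valuable goods. This quantity is nondecreasing in $F$ and nonincreasing in $k$.

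\begin{definition}[\EFk]
Let $\beta\in(0,1]$. An allocation is $\beta$-$\EFk$ if $v_a(A_a)\ge\beta\, v_a^{-k}(F)$ for every agent $a$ and every set $F$ that is feasible for $a$ and contained in another agent's bundle or in the charity. For $\beta=1$, we call the allocation $\EFk$.
\end{definition}

The \emph{granularity} $\lambda$ of an instance is the least positive integer with the following property: for every agent $a$ and every good $g$ with $v_a(g)>0$, there is a resource $j$ with $s_{a,j}(g)\ge B_{a,j}/\lambda$. The resource may depend on both $a$ and $g$. If there is no such integer, then $\lambda=\infty$.

To \emph{pad} an instance is to add a resource in which all sizes are $1$ and all budgets are $m$. Padding changes no feasible set, and a padded instance has $\lambda\le m$. Throughout, $k\ge1$ is a constant, and the degrees of our polynomials depend on it.

\section{The Pairing Algorithm}
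\label{sec:algorithm}
This section proves our main result, and then treats its extensions and its tightness.

\begin{theorem}
\label{thm:main}
Fix $k\ge1$. For every instance with $d\le 2k-1$, an $\EFk$ allocation can be computed in polynomial time. For every instance with $d=2k$, an $\EFk$ allocation can be computed in time polynomial in the input size and the granularity $\lambda$.
\end{theorem}

The algorithm uses the following kind of subroutine.

\begin{definition}[Selector]
A \emph{$\beta$-selector} for agent $a$ is a deterministic procedure that, given $Y\subseteq[m]$, returns a set $S_a(Y)\subseteq Y$ that is feasible for $a$, and an \emph{estimate} $e_a(Y)$, such that
\[
v_a(S_a(Y))\ \ge\ e_a(Y)\ \ge\ \beta\, v_a^{-k}(F)\qquad\text{for every $F\subseteq Y$ that is feasible for $a$.}
\]
\end{definition}

\begin{algorithm}
\caption{Given a selector for each agent, compute an allocation (after \cite{HMZ26,LT26}).}
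\label{alg:main}
\begin{algorithmic}[1]
\STATE Set $A_a\leftarrow\emptyset$ for all $a\in[n]$. Throughout, $C$ denotes the current charity.
\WHILE{some agent $a$ has $e_a(C)>v_a(A_a)$}
\STATE Take the first such $a$, and set $T\leftarrow S_a(C)$ and $r\leftarrow a$. \label{line:start}
\FOR{$b=1,\dots,n$}
\IF{$T$ is infeasible for $b$ and $e_b(T)>v_b(A_b)$}
\STATE Set $T\leftarrow S_b(T)$ and $r\leftarrow b$. \label{line:select}
\ENDIF
\WHILE{$T$ is feasible for $b$ and $v_b^{-1}(T)>v_b(A_b)$}
\STATE Delete from $T$ a good of least value to $b$, and set $r\leftarrow b$. \label{line:delete}
\ENDWHILE
\ENDFOR
\STATE Return the goods of $A_r$ to the charity, and set $A_r\leftarrow T$.
\ENDWHILE
\RETURN $(A_1,\dots,A_n)$
\end{algorithmic}
\end{algorithm}

We call an iteration of the outer loop of Algorithm~\ref{alg:main} an \emph{update}, and we call the final $r$ its \emph{recipient}. A \emph{certificate} for an allocation consists of sets $Y_{a,b}\supseteq A_a$, one for each ordered pair of distinct agents, such that
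\begin{equation}
\min\left\{e_b(Y_{a,b}),\ v_b^{-1}(Y_{a,b})\right\}\le v_b(A_b). \label{eq:certificate}
\end{equation}
Empty sets form a certificate for the initial allocation. Next, let
\[
\spr_a(S)\coloneqq\max_{g\in S}v_a(g)-\min_{g\in S}v_a(g),\qquad \spr_a(\emptyset)\coloneqq0 .
\]
An update that assigns $T$ to $r$ is \emph{large} if it raises her value by more than $\frac12\spr_r(T)$.

The next two propositions are minor adaptations of arguments in \cite{HMZ26,LT26}. We prove them in Appendix~\ref{app:proofs}.

\begin{proposition}
\label{prop:correct}
Suppose that Algorithm~\ref{alg:main} uses $\beta$-selectors. From any allocation with a certificate, an update produces another allocation with a certificate. It strictly raises the recipient's value and changes no other agent's bundle. An allocation with a certificate at which the outer loop stops is $\beta$-$\EFk$.
\end{proposition}

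\begin{proposition}
\label{prop:count}
Each agent receives at most $2m^2$ large updates. Every update in which the last change to $T$ occurs in Line~\ref{line:delete} is large.
\end{proposition}

It therefore suffices to construct efficient $1$-selectors under which every update is large.

\subsection{Structural Properties of Multiple Budgets}
\label{sec:structure}
This subsection proves the following lemma, which does not involve agents.

\begin{lemma}[Pairing Lemma]
\label{lem:pairing}
Fix $D\ge1$. Let $U$ be a set of at most $m$ goods, with weights $w_1,\dots,w_D:U\to\Z_{\ge0}$ and labels $p_1,p_2:U\to\{0,\dots,P\}$. In time polynomial in $m$, $P$, and the input size, one can compute a list $\mathcal L$ of subsets of $U$ with the following property. For every $F\subseteq U$, there are $T\in\mathcal L$ and $R\subseteq T$ such that
\begin{itemize}
\item $|T|=|F|$, \ $p_1(T)=p_1(F)$, \ $p_2(T)=p_2(F)$, \ and
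\item $|R|\le\lfloor D/2\rfloor$ \ and \ $w_j(T\setminus R)\le w_j(F)$ for all $j\in[D]$.
\end{itemize}
\end{lemma}

We begin with the dynamic program. A \emph{signature} is a tuple $\pi=(\pi_1,\dots,\pi_c)$ of integer-valued functions on $U$. We write $\pi_{<i}=(\pi_1,\dots,\pi_{i-1})$, which is the empty tuple for $i=1$. For sets $X,H\subseteq U$ and a function $w$ on $U$, define
\[
\gain(X,H,\pi,w)\coloneqq w(X\cap H)-\min\{w(Y):\ Y\subseteq H,\ \pi(Y)=\pi(X\cap H)\}.
\]
This is the most weight that $X$ can save by an exchange inside $H$ that preserves $\pi$. It is nonnegative.

\begin{lemma}
\label{lem:monotone}
The quantity $\gain(X,H,\pi,w)$ does not increase if $H$ is replaced by a subset or if coordinates are appended to $\pi$.
\end{lemma}
\begin{proof}
Let $H'\subseteq H$, and let $Y'\subseteq H'$ satisfy $\pi(Y')=\pi(X\cap H')$. Then $Y=Y'\cup\big(X\cap(H\setminus H')\big)$ is a subset of $H$ with $\pi(Y)=\pi(X\cap H)$ and $w(X\cap H)-w(Y)=w(X\cap H')-w(Y')$. This proves the first assertion. Appending coordinates only shrinks the family over which the minimum is taken.
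\end{proof}

We say that $X$ is \emph{$K$-tight in $H$ for $\pi$} if $\gain(X,H,\pi_{<i},\pi_i)\le K$ for every $i\in[c]$. This property depends on $X$ only through the vector $\pi(X\cap H)$. By Lemma~\ref{lem:monotone}, it passes from $H$ to the subsets of $H$. The next lemma finds the vectors of all tight sets, however large their entries are.

\begin{lemma}
\label{lem:dp}
Fix $c$. Given $H\subseteq U$, a signature $\pi$ with $c$ coordinates, and an integer $K\geq 0$, one can compute, in time polynomial in $K$ and the input size, a family of at most $(K+1)^c$ subsets of $H$ with the following property. If $X\subseteq H$ is $K$-tight in $H$ for $\pi$, then some member $Y$ has $\pi(Y)=\pi(X)$.
\end{lemma}
\begin{proof}
Write $H=\{h_1,\dots,h_q\}$ and $H_t=\{h_1,\dots,h_t\}$. Start with $\mathcal S_0=\{\emptyset\}$. For $t=1,\dots,q$, form $\mathcal S'_t=\mathcal S_{t-1}\cup\{Y+h_t:Y\in\mathcal S_{t-1}\}$, keeping only one set for each value of $\pi$. Let $\mathcal S_t$ consist of those $Y\in\mathcal S'_t$ for which there are no $Y'\in\mathcal S'_t$ and $i\in[c]$ with
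\[
\pi_{<i}(Y')=\pi_{<i}(Y)\qquad\text{and}\qquad\pi_i(Y')<\pi_i(Y)-K .
\]
If two members of $\mathcal S_t$ agree on $\pi_{<i}$, then they differ by at most $K$ on $\pi_i$. Hence $|\mathcal S_t|\le(K+1)^c$, and the running time is polynomial.

Let $X$ be $K$-tight in $H$. We show by induction on $t$ that $\mathcal S_t$ has a member $Y$ with $\pi(Y)=\pi(X\cap H_t)$. This is clear for $t=0$. If it holds for $t-1$, then $\mathcal S'_t$ has such a member. That member is kept in $\mathcal S_t$, because $X$ is $K$-tight in $H_t$ and all members of $\mathcal S'_t$ are subsets of $H_t$. So $\mathcal S_q$ is the required family.
\end{proof}

Now fix $F\subseteq U$ and put $K\coloneqq m(m+P+1)$. We will split $U$ into a constant number of parts, in each of which $F$ is $K$-tight for a suitable signature.

Let $W_j=\{0\}\cup\{w_j(g):g\in U\}$. A \emph{grid} is a tuple $\Gamma=(\Gamma_1,\dots,\Gamma_D)$ with $\Gamma_j\subseteq W_j$. It partitions $U$ into \emph{cells}: goods $g$ and $h$ lie in the same cell if, for all $j\in[D]$ and $x\in\Gamma_j$, we have $w_j(g)>x$ exactly when $w_j(h)>x$. For a vector $\tau\in W_1\times\dots\times W_D$, let $\Gamma+\tau$ be the grid obtained by adding $\tau_j$ to $\Gamma_j$ for every $j$.

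The following process depends on $F$ and is used only in the analysis. It maintains a grid $\Gamma$, a signature $\pi$, a threshold vector $\tau$, and a set of \emph{open} dimensions. A good $g$ is \emph{heavy in $j$} if $w_j(g)>\tau_j$. Initially, every $\Gamma_j$ is empty, every dimension is open, $\tau_j=\max W_j$ for all $j$, and $\pi=(\mathbf 1,p_1,p_2)$, where $\mathbf 1(S)=|S|$.

The process continues as long as some open dimension $j$ satisfies
\begin{equation}
\tau_j>0\qquad\text{and}\qquad\gain(F,H,\pi,w_j)\le m\tau_j\ \text{ for every cell $H$ of $\Gamma+\tau$.} \label{eq:lower}
\end{equation}
In each round, it takes one such $j$ and performs two steps.
\begin{enumerate}
\item Record $\sigma^j\coloneqq\tau$ and $\delta_j\coloneqq\tau_j$, overwriting any earlier record for $j$. Then lower $\tau_j$ to the next smaller element of $W_j$.
\item If some good of $F$ is now heavy both in $j$ and in another open dimension, choose one such good $g$ and one such dimension $j'$. Close $j$ and $j'$, and call them a \emph{pair} with \emph{witness} $g$. Replace $\Gamma$ by $\Gamma+\sigma^j+\sigma^{j'}$. Append to $\pi$ the two rounded weights
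\[
\widehat w_i(h)\coloneqq\lfloor m\,w_i(h)/\delta_i\rfloor\quad(h\in U),\qquad i\in\{j,j'\}.
\]
\end{enumerate}
No good is heavy at the start. So in Step 2 the threshold of $j'$ has been lowered before, and $\sigma^{j'}$ and $\delta_{j'}>0$ are defined. Every round lowers a threshold, so the process ends. Once $\tau_j$ has been lowered, $\delta_j$ is its successor in $W_j$. Therefore,
\begin{equation}
\text{every good $h$ that is heavy in $j$ has } w_j(h)\ge\delta_j. \label{eq:heavy}
\end{equation}

\begin{claim}
\label{claim:invariants}
The following hold initially and after every round.
\begin{itemize}
\item[(a)] No good of $F$ is heavy in two open dimensions.
\item[(b)] The set $F$ is $K$-tight for $\pi$ in every cell of $\Gamma$.
\end{itemize}
\end{claim}
\begin{proof}
Part (a) holds initially. Any violation created by Step 1 involves the dimension $j$, and in that case Step 2 closes $j$.

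Part (b) holds initially, since $\mathbf 1$, $p_1$, and $p_2$ take values in $[0,K]$ on all subsets of $U$. The grid and the signature change only when a pair $\{j,j'\}$ is closed. The new grid refines the old one, so by Lemma~\ref{lem:monotone} the old coordinates of $\pi$ still have gain at most $K$.

Consider a new coordinate $\widehat w_i$, where $i\in\{j,j'\}$, and let $\pi'$ be the part of the new signature that precedes it. When $\sigma^i$ was last recorded, condition \eqref{eq:lower} held for $i$, with threshold vector $\sigma^i$ and with the grid $\Gamma^\circ$ and signature $\pi^\circ$ of that moment. The new grid refines $\Gamma^\circ+\sigma^i$, and $\pi'$ extends $\pi^\circ$. Hence Lemma~\ref{lem:monotone} gives $\gain(F,H,\pi',w_i)\le m\delta_i$ for every cell $H$ of the new grid. Every $Y\subseteq H$ with $\pi'(Y)=\pi'(F\cap H)$ therefore satisfies
\[
\widehat w_i(Y)\ \ge\ \frac{m}{\delta_i}w_i(Y)-m\ \ge\ \frac{m}{\delta_i}w_i(F\cap H)-m^2-m\ \ge\ \widehat w_i(F\cap H)-K .
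\]
This proves (b).
\end{proof}

From now on, $\Gamma$, $\pi$, and $\tau$ have their final values, and \emph{cell} means a cell of $\Gamma^*\coloneqq\Gamma+\tau$. All goods of a cell are heavy in the same dimensions, so we may speak of a cell being heavy. If a cell $H$ is heavy in exactly one open dimension, let $j(H)$ be that dimension. Otherwise, let $j(H)=1$.

\begin{claim}
\label{claim:exchange}
For each cell $H$, let $T_H$ be any set that minimizes $w_{j(H)}$ among the sets $Y\subseteq H$ with $\pi(Y)=\pi(F\cap H)$. Then $T=\bigcup_HT_H$ satisfies the two conditions of Lemma~\ref{lem:pairing} for some $R\subseteq T$.
\end{claim}
\begin{proof}
We have $\pi(T)=\pi(F)$, which gives the first condition. Note also that $|T_H|=|F\cap H|$ for every cell $H$.

\emph{Open dimensions.} Let $j$ be open, and let $H$ be a cell that is heavy in $j$. If $H$ meets $F$, then $j(H)=j$ by Claim~\ref{claim:invariants}(a). If not, then $T_H=\emptyset$. In both cases, $w_j(T_H)=w_j(F\cap H)-\gain(F,H,\pi,w_j)$. The goods of $T$ that are not heavy in $j$ have total weight at most $m\tau_j$. Thus,
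\begin{equation}
w_j(T)\ \le\ w_j(F)+m\tau_j-\sum_{H\text{ heavy in }j}\gain(F,H,\pi,w_j). \label{eq:open}
\end{equation}
If $\tau_j=0$, this gives $w_j(T)\le w_j(F)$. If $\tau_j>0$, then, since the process has ended, some cell $H$ has $\gain(F,H,\pi,w_j)>m\tau_j$. This forces $w_j(F\cap H)>m\tau_j$, so $H$ is heavy in $j$. Again \eqref{eq:open} gives $w_j(T)\le w_j(F)$.

\emph{Closed dimensions.} Let $\{j,j'\}$ be a pair. For $i\in\{j,j'\}$, we have $\widehat w_i(T)=\widehat w_i(F)$, and hence
\begin{equation}
w_i(T)\ \le\ \frac{\delta_i}{m}\big(\widehat w_i(T)+|T|\big)\ \le\ w_i(F)+\delta_i. \label{eq:closed}
\end{equation}
The thresholds of $j$ and $j'$ do not change after the pair is closed. So the cell $H$ that contains its witness is heavy in both. This cell meets $F$, so $T_H$ is nonempty. Put one good of $T_H$ into $R$. By \eqref{eq:heavy} and \eqref{eq:closed}, deleting this one good brings the weight down to at most $w_i(F)$ for both $i=j$ and $i=j'$.

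There are at most $\lfloor D/2\rfloor$ pairs, so $|R|\le\lfloor D/2\rfloor$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pairing}]
The algorithm does not know $F$, so it tries all possible outcomes of the process.

Each pair adds at most two elements to each $\Gamma_j$, so $|\Gamma^*_j|\le D+1$. Hence there are at most $(m+2)^{D(D+1)}$ possibilities for $\Gamma^*$, each with at most $(D+2)^D$ cells. The signature $\pi$ is determined by a sequence of at most $D$ choices of a dimension $j$ and a number $\delta_j\in W_j\setminus\{0\}$. This gives at most $(Dm+1)^D$ possibilities. The number of maps $H\mapsto j(H)$ is bounded in terms of $D$ alone.

For each combination and each cell $H$, apply Lemma~\ref{lem:dp} to $H$, $K$, and the signature $(\pi,w_{j(H)})$, which has at most $D+4$ coordinates. Add to $\mathcal L$ every union that takes one member from the family of each cell. Since $D$ is fixed, all this takes polynomial time.

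Given $F$, consider the combination produced by the process, and let $H$ be a cell. By Claim~\ref{claim:invariants}(b) and Lemma~\ref{lem:monotone}, $F$ is $K$-tight in $H$ for $\pi$. A minimizer $T_H$ as in Claim~\ref{claim:exchange} has $\pi(T_H)=\pi(F\cap H)$ and $\gain(T_H,H,\pi,w_{j(H)})=0$. It is therefore $K$-tight in $H$ for $(\pi,w_{j(H)})$. So the family computed for $H$ contains a set with the same values of $\pi$ and $w_{j(H)}$, and this set is also a minimizer. The union of these sets lies in $\mathcal L$, and Claim~\ref{claim:exchange} applies to it.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: Pairing Achieves EFk}
\label{sec:proof}
Fix an agent and a set $Y\subseteq[m]$, and drop the agent's subscript. All our selectors follow the same pattern.

A \emph{guess} is a triple $(Z,\mu,\theta)$, where $Z\subseteq Y$ has $k$ goods and $0<\mu\le\theta$ are values of goods in $Y$. There are at most $m^{k+2}$ guesses. For each guess, the selector applies Lemma~\ref{lem:pairing}, with weights and labels specified below, to
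\[
U\coloneqq\{h\in Y\setminus Z:\ \mu\le v(h)\le\theta\text{ and $\{h\}$ is feasible}\}.
\]
Its \emph{candidates} are the empty set and all feasible sets $Z\cup(T\setminus R)$, where $T$ is in a list computed for the guess, $R\subseteq T$, and $|R|\le k$. Each candidate $S$ receives a \emph{score} of at most $v(S)$, and the empty set has score $0$. The selector returns a candidate of maximum score over all guesses, with that score as its estimate.

To verify such a selector, it suffices to consider feasible sets $F\subseteq Y$ with $v^{-k}(F)>0$. We may also assume that $F$ has no good of value zero, since dropping these goods does not change $v^{-k}(F)$. The \emph{guess of $F$} is as follows: $Z$ consists of $k$ most valuable goods of $F$, and $\mu$ and $\theta$ are the least and greatest values in the nonempty set $F'\coloneqq F\setminus Z$. For this guess,
\begin{equation}
F'\subseteq U,\qquad v(F')=v^{-k}(F),\qquad\text{and}\qquad v(z)\ge\theta\ \text{ for all }z\in Z. \label{eq:guess}
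\end{equation}

\begin{lemma}
\label{lem:selector}
If $d=2k$, then each agent has a $1$-selector that runs in time polynomial in the input size and $\lambda$, and whose estimate is $e(Y)=v(S(Y))-\frac12\spr(S(Y))$.
\end{lemma}
\begin{proof}
Give each candidate $S$ the score $v(S)-\frac12\spr(S)$. For each guess and each resource $i\in[d]$, apply Lemma~\ref{lem:pairing} with the $D=2k-1$ weights $s_j$, $j\ne i$, and the labels
\[
p_1(h)=\left\lfloor\frac{2m\,(v(h)-\mu)}{\theta-\mu}\right\rfloor,\qquad p_2(h)=\left\lfloor\frac{m\lambda\, s_i(h)}{B_i}\right\rfloor .
\]
If $\theta=\mu$, we set $p_1=0$. On $U$, both labels lie in $\{0,\dots,2m\lambda\}$, so the running time is as stated.

Consider a set $F$ as above, and its guess. Let $g\in F'$ be a good of value $\mu$, and choose $i$ with $s_i(g)\ge B_i/\lambda$. Let $T$ and $R$ be the sets that Lemma~\ref{lem:pairing} provides for $F'-g$. Then $|R|\le k-1$. Put $S=Z\cup(T\setminus R)$.

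We first check that $S$ is feasible. For $j\ne i$, the lemma gives $s_j(T\setminus R)\le s_j(F')$. For resource $i$, the equality $p_2(T)=p_2(F'-g)$ gives
\[
s_i(T)\ \le\ \frac{B_i}{m\lambda}\big(p_2(T)+m\big)\ \le\ s_i(F'-g)+\frac{B_i}{\lambda}\ \le\ s_i(F').
\]
Hence $s_j(S)\le s_j(Z)+s_j(F')=s_j(F)\le B_j$ for all $j$, and $S$ is a candidate.

Next we bound its score. Since $|T|=|F'-g|$ and $p_1(T)=p_1(F'-g)$,
\[
v(T)\ \ge\ \mu|T|+\frac{\theta-\mu}{2m}\,p_1(T)\ \ge\ v(F'-g)-\frac{\theta-\mu}{2}.
\]
Let $M\ge\theta$ be the greatest value in $Z$. By \eqref{eq:guess}, $v(Z)\ge M+(k-1)\theta$, whereas $v(R)\le(k-1)\theta$. Therefore,
\[
v(S)\ =\ v(Z)-v(R)+v(T)\ \ge\ M+v(F')-\mu-\frac{\theta-\mu}{2}\ \ge\ v(F')+\frac{M-\mu}{2}.
\]
All goods of $S$ have values in $[\mu,M]$, so $\spr(S)\le M-\mu$. The score of $S$ is thus at least $v(F')=v^{-k}(F)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
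If $d\le 2k-1$, pad the instance until $d=2k$. This makes $\lambda\le m$, so it suffices to prove the second statement.

Run Algorithm~\ref{alg:main} with the selectors of Lemma~\ref{lem:selector}. Suppose that the last change to $T$ in an update occurs in Line~\ref{line:start} or Line~\ref{line:select}. Then the preceding test shows that $v_r(T)-\frac12\spr_r(T)$ exceeds the recipient's old value, so the update is large. By Proposition~\ref{prop:count}, all other updates are large as well, and there are at most $2nm^2$ updates in total. Each makes $O(n)$ selector calls and otherwise takes polynomial time. By Proposition~\ref{prop:correct}, the output is $\EFk$.
\end{proof}

\subsection{Fair Division with Small Values}
If the values are small integers, or if a small multiplicative error is acceptable, then we can handle $2k+1$ budgets with no condition on the sizes. Let $V\coloneqq\max_av_a([m])$; we may assume that $V\ge1$.

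\begin{theorem}
\label{thm:small}
Fix $k\ge1$. For every instance with $d\le 2k+1$ and every rational $\varepsilon\in(0,1)$, a $(1-\varepsilon)$-$\EFk$ allocation can be computed in time polynomial in the input size and $1/\varepsilon$. An exact $\EFk$ allocation can be computed in time polynomial in the input size and $V$.
\end{theorem}
\begin{proof}
Put $\eta=\varepsilon/2$. We follow the pattern of Section~\ref{sec:proof}, with score $(1-\eta)v(S)$. For each guess, apply Lemma~\ref{lem:pairing} with the weights $s_1,\dots,s_d$ and the labels $p_1(h)=\lfloor m\,v(h)/(\eta\theta)\rfloor\le m/\eta$ and $p_2=0$.

Consider a set $F$ and its guess, and let $T$ and $R$ be the sets that the lemma provides for $F'$. Then $|R|\le\lfloor d/2\rfloor\le k$, and $S=Z\cup(T\setminus R)$ is feasible. By \eqref{eq:guess}, $v(Z)\ge k\theta\ge v(R)$. Using $p_1(T)=p_1(F')$ and $\theta\le v(F')$, we get
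\[
v(S)\ \ge\ v(T)\ \ge\ v(F')-\eta\theta\ \ge\ (1-\eta)\,v^{-k}(F).
\]
Since $(1-\eta)^2\ge1-\varepsilon$, this is a $(1-\varepsilon)$-selector.

Run Algorithm~\ref{alg:main} with these selectors. By Proposition~\ref{prop:count}, each agent receives at most $2m^2$ updates whose last change occurs in Line~\ref{line:delete}. Any other update raises her value from some $u$ to more than $u/(1-\eta)$. Values are integers in $[0,V]$, so this happens at most $1+\eta^{-1}\ln V$ times per agent. Proposition~\ref{prop:correct} now gives the first statement.

For the second, take $\varepsilon=1/(V+1)$. Then $(1-\varepsilon)x>x-1$ for all $x\in[0,V]$. By integrality, a $(1-\varepsilon)$-$\EFk$ allocation is $\EFk$.
\end{proof}

\subsection{Fair Division with Arbitrarily Small Goods}
At $d=2k$, exact selectors can be built with no dependence on $\lambda$ or $V$. What we lose is the polynomial bound on the number of updates.

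\begin{theorem}
\label{thm:boundary}
Fix $k\ge1$ and let $d=2k$. For one agent, an $\EFk$ allocation can be computed in polynomial time. For any number of agents, computing an $\EFk$ allocation reduces in polynomial time to a problem in {\rm PLS}, and it is not {\rm NP}-hard unless ${\rm NP}={\rm coNP}$.
\end{theorem}
\begin{proof}
We again follow the pattern of Section~\ref{sec:proof}, now with score $v(S)$. For each guess, apply Lemma~\ref{lem:pairing} with zero labels and $D=2k+1$ weights: the sizes $s_1,\dots,s_d$, and $w(h)\coloneqq\theta-v(h)$, which is nonnegative on $U$.

Consider a set $F$ and its guess, and let $T$ and $R$ be the sets provided for $F'$. Then $|R|\le k$, and $S=Z\cup(T\setminus R)$ is feasible. Moreover,
\[
v(T\setminus R)\ =\ \theta\,|T\setminus R|-w(T\setminus R)\ \ge\ \theta\,(|F'|-k)-w(F')\ =\ v(F')-k\theta .
\]
By \eqref{eq:guess}, $v(S)\ge v^{-k}(F)$. So this is a polynomial-time $1$-selector. If there is one agent, giving her $S([m])$ is $\EFk$.

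For $n$ agents, consider the local search problem whose solutions are the allocations together with a certificate. Solutions can be recognized in polynomial time, by \eqref{eq:certificate}, and the initial allocation provides one. The objective is $\sum_av_a(A_a)$. A solution has one neighbor, obtained by an update of Algorithm~\ref{alg:main} with ties broken by index, unless the outer loop stops there. This problem is in PLS \cite{JPY88}, and by Proposition~\ref{prop:correct} its local optima are $\EFk$.

The last assertion follows by the standard argument \cite{JPY88}. Suppose that satisfiability can be decided in polynomial time using any oracle for $\EFk$ allocations. A nondeterministic machine can answer each oracle query by guessing a local optimum and verifying it. It can therefore also certify unsatisfiability, and ${\rm NP}={\rm coNP}$.
\end{proof}

\subsection{Tightness of the Bounds}
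\label{sec:tight}
We now show that the number of budgets in Theorems~\ref{thm:main} and~\ref{thm:small} cannot be increased. The reduction takes independent copies of the classical construction in which two complementary constraints force an exact sum \cite{KS81,MC84}. The case $k=1$ of part (ii) is due to Lim and Teh \cite{LT26}.

\begin{theorem}
\label{thm:hard}
Fix $k\ge1$. Computing an $\EFk$ allocation is {\rm NP}-hard, even for one agent and $\lambda\le m$, in each of the following cases: (i) $d\ge 2k+2$ and all goods have value $1$; (ii) $d\ge 2k+1$.
\end{theorem}
\begin{proof}
By padding, it suffices to treat $d=2k+2$ and $d=2k+1$, respectively. We reduce from Exact Cover by 3-Sets, which is NP-complete \cite{GJ79}: given triples $E_1,\dots,E_q\subseteq\{0,\dots,3r-1\}$, decide whether $r$ of them cover all the elements. Define
\[
b_i=\sum_{u\in E_i}(r+1)^u,\qquad b=\sum_{u=0}^{3r-1}(r+1)^u,\qquad L=(r+1)b .
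\]
Adding $r$ of the numbers $b_i$, with repetition allowed, causes no carry in base $r+1$. Hence their sum is $b$ exactly when the corresponding triples form an exact cover.

\emph{Part (i).} There are $k+1$ blocks of goods. Each block contains $r+1$ copies of a good for each triple, and it has two resources of its own. In these resources, a good for $E_i$ has sizes $L+b_i$ and $L-b_i$, and the budgets are $rL+b$ and $rL-b$. A good has size zero in the resources of the other blocks.\footnote{Zero sizes are not essential for hardness. Replacing each size $s$ by $(m+1)s+1$ and each budget $B$ by $(m+1)B+m$ leaves the feasible sets unchanged.} Since $(r+1)(L+b_i)\ge rL+b$, we have $\lambda\le r+1\le m$.

Since $L>b$, the first constraint of a block allows a feasible set at most $r$ of its goods. If the set has exactly $r$, then the two constraints force their numbers $b_i$ to sum to $b$, so these goods give an exact cover.

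Suppose that an exact cover exists, and let $A$ be the agent's bundle in an $\EFk$ allocation. In each block, the charity retains a copy of every good. So it contains a feasible set $F$ that consists of an exact cover from each block. Then
\[
|A|\ \ge\ |F|-k\ =\ (k+1)r-k\ >\ (k+1)(r-1).
\]
Hence $A$ contains $r$ goods of some block, and they give an exact cover.

\emph{Part (ii).} Remove the second resource of the last block. In that block, give each good for $E_i$ the value $L+b_i$, which equals its remaining size. Give every other good the value $\theta=L+b$, which is the greatest value of any good.

Suppose again that an exact cover exists. Define $A$ and $F$ as before; this used only the first constraint of each block. Then
\[
v(A)\ \ge\ v(F)-k\theta\ =\ k(r-1)\theta+rL+b .
\]
If $A$ has $r$ goods from one of the first $k$ blocks, they give an exact cover. Otherwise, the goods of $A$ in the last block have value at least $rL+b$. By the budget constraint, their value is exactly $rL+b$. There are at most $r$ of them, and there cannot be fewer, because $(r-1)(L+b)<rL$. So their numbers $b_i$ sum to $b$, and they give an exact cover.

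In both parts, an exact cover exists if and only if the goods of $A$ in some block form one. This can be checked in polynomial time.
\end{proof}

\section{Conclusion and Future Work}
With several budgets per agent, efficient computation of $\EFk$ allocations requires about one removed good for every two budgets. The problem is polynomial for $d<2k$ and NP-hard for $d>2k$. At $d=2k$, it is polynomial if the granularity is polynomially bounded, if the values are polynomially bounded integers, or if there is one agent.

The remaining instances with $d=2k$ are open, already for $\EFone$ with two budgets. The obstacle is a good that has positive value but takes almost none of any resource. Deleting such a good frees no room for rounding, so the argument of Lemma~\ref{lem:selector} no longer produces large updates efficiently. It would be interesting to know whether this case is polynomial or PLS-hard. Also, the degree of our running time is $k^{O(k)}$, and for one budget the algorithms of \cite{HMZ26,LT26} are much faster. Reducing this degree is another direction for future work.

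\appendix
\section{Missing Proofs from Section~\ref{sec:algorithm}}
\label{app:proofs}

\subsection{Proof of Proposition~\ref{prop:correct}}
Consider an update. The set $T$ starts as a subset of the charity and only shrinks. After each change, $T$ is feasible for the current $r$ and $v_r(T)>v_r(A_r)$. In Lines~\ref{line:start} and~\ref{line:select}, this holds because the selected set is worth at least the estimate. In Line~\ref{line:delete}, it holds because deleting a least valuable good leaves at least as much value as deleting a most valuable one. So the update produces an allocation and strictly raises the recipient's value. It changes no other agent's bundle.

No agent's value falls, so the sets $Y_{a,b}$ with $a\ne r$ still satisfy \eqref{eq:certificate}. For $b\ne r$, let $Y_{r,b}$ be the set $T$ at the end of the pass of the for-loop for agent $b$. This set contains the new bundle $A_r$. If it is feasible for $b$, then the inner while-loop stopped because $v_b^{-1}(Y_{r,b})\le v_b(A_b)$. If it is infeasible for $b$, then $T$ did not change during that pass, and so $e_b(Y_{r,b})\le v_b(A_b)$. In both cases \eqref{eq:certificate} holds.

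Finally, consider an allocation with a certificate at which the outer loop stops, and let $F$ be feasible for agent $b$. If $F\subseteq A_a$ for some $a\ne b$, then $F\subseteq Y_{a,b}$. Hence $\beta v_b^{-k}(F)$ is at most both $e_b(Y_{a,b})$ and $v_b^{-1}(Y_{a,b})$, and \eqref{eq:certificate} gives $\beta v_b^{-k}(F)\le v_b(A_b)$. If $F\subseteq C$, then $\beta v_b^{-k}(F)\le e_b(C)\le v_b(A_b)$. \qed

\subsection{Proof of Proposition~\ref{prop:count}}
We use the argument on consecutive sums from \cite{HMZ26,LT26}, with midpoints added. Fix an agent, drop her subscript, and sort the goods so that their values are $x_1\le\dots\le x_m$. For $1\le q\le m$ and $1\le t\le m-q+1$, let $c_{q,t}=x_t+\dots+x_{t+q-1}$. Let $Q$ be the set of all these sums and all midpoints $\frac12(c_{q,t}+c_{q,t+1})$ with $t\le m-q$. Then $|Q|\le 2m^2$.

Suppose that a large update raises her value from $u$ to $v(T)$. Let $q=|T|\geq 1$, and let $i$ and $i'$ be the first and last positions of goods of $T$ in the sorted order. Then
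\[
c_{q,i}\le v(T)\le c_{q,i'-q+1},\qquad\text{and}\qquad 0\le c_{q,t+1}-c_{q,t}=x_{t+q}-x_t\le\spr(T)\quad\text{for } i\le t\le i'-q .
\]
Insert the midpoints into the sequence $c_{q,i},\dots,c_{q,i'-q+1}$. The result is a nondecreasing sequence in $Q$ with steps of at most $\frac12\spr(T)$. Its last term that does not exceed $v(T)$ is therefore at least $v(T)-\frac12\spr(T)>u$. So the interval $(u,v(T)]$ meets $Q$. The agent's value never falls, so these intervals are disjoint for different updates. This proves the first statement.

For the second, let $T^+$ be the set just before the last deletion, and let $u$ be the recipient's old value. Then
\[
v_r(T)\ =\ v_r^{-1}(T^+)+\spr_r(T^+)\ >\ u+\tfrac12\spr_r(T),
\]
so the update is large. \qed

\end{document}
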